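\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=brown]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cone}{cone}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DD}[2]{\mathrm{D}(#1\text{-}#2)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
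\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\oL}[1]{\otimes^{L}_{#1}}

\begin{document}

\title{Composing two spherical twists with one octahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Barbacovi showed that two spherical functors with a common target glue to a spherical functor whose twist is the composition of the two twists, and he computed its cotwist.
We give a short proof of the whole statement.
A single octahedron, read in two directions, yields both the formula for the twist and the sphericity of the glued functor.
The cotwist is obtained by taking the cone of a $2\times2$ matrix entry by entry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Segal \cite{Seg18}, autoequivalences of enhanced triangulated categories are always twists around spherical functors.
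In particular this holds for a composition of two spherical twists, and in \cite{Bar20} Barbacovi built a suitable functor directly out of the two given ones.

The basic case is that of two spherical objects $E_1,E_2$ in the sense of \cite{ST01}.
Here the new source is the derived category of the directed algebra
\[
k\,\id_{E_1}\oplus\RHom(E_2,E_1)\oplus k\,\id_{E_2},
\]
and the new functor is the tensor product with $E_1\oplus E_2$.
In general, the two copies of $k$ become dg-categories and the directed algebra becomes their gluing.
This note gives a new proof of the main theorem of \cite{Bar20}.

\begin{thm}[Theorem \ref{thm:main}]
Let $M\in\DD{\cA}{\cC}$ and $N\in\DD{\cB}{\cC}$ be spherical bimodules over small dg-categories over a field, and let $\cR$ be the gluing of $\cB$ and $\cA$ along $\RHom_{\cC}(N,M)$.
Then $M$ and $N$ are the components of a spherical $\cR$-$\cC$ bimodule $P$, with twist and cotwist
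\[
t_P\simeq t_N\circ t_M,\qquad
C_P\simeq\begin{pmatrix}C_M&0\\ \RHom_{\cC}(M,N)[-1]&C_N\end{pmatrix}.
\]
\end{thm}

The structure morphisms of $P$ and $C_P$ are part of the full statement in Section \ref{sec:gluing}.

Sphericity consists of four conditions, any two of which suffice \cite[Theorem 5.1]{AL17}.
The proof in \cite{Bar20} uses the pair ``the twist and the cotwist are invertible''.
After a reduction to additive dg-categories, it shows that $P$ is perfect by studying compact objects in semiorthogonal decompositions.
It then computes the twist from a resolution of the diagonal of $\cR$, and the cotwist by means of explicit homotopies in bar categories.
Finally it inverts the cotwist, treating four kinds of morphisms and then essential surjectivity.

We use a different pair: the twist is invertible, and it identifies the two adjoints.
The second condition says that in the triangle
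\[
frx\longrightarrow x\longrightarrow tx\longrightarrow frx[1]
\]
defining the twist of an adjunction $f\dashv r$, the last arrow has a universal property dual to that of the first.
Decompose $rx$ into its two semiorthogonal components and apply the octahedral axiom.
This produces two morphisms of triangles.
The five lemma applied to the first gives the formula for the twist, and applied to the second it gives the universal property (Proposition \ref{prop:octahedron}).
The left adjoint, and with it the perfectness of $P$ over $\cR$, is a by-product.
The only further input about the gluing is that one entry of a certain matrix is an identity map.
We need no bar categories, no resolution of the diagonal and no additive envelopes, and the computation of $C_P$ plays no part in the proof of sphericity.

Like \cite{Bar20}, we finish with one implication of \cite[Theorem 5.1]{AL17}.
To show that the difficulty has not been moved there, we prove that implication in the short Appendix \ref{appendix}.

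\begin{rmk}
The factorisation of a twist along a semiorthogonal decomposition of the source goes back to Halpern-Leistner and Shipman \cite[Theorem 4.14]{HLS16}; see also \cite{AA13}.
There the functor is assumed to be spherical from the start.
Part (i) of Proposition \ref{prop:octahedron} is a variant of their factorisation without this assumption.
Our contribution is part (ii), the observation that the same octahedron proves sphericity.
\end{rmk}

\begin{rmk}
Barbacovi's construction appears as the Fukaya--Seidel category of a perverse schober in \cite[\S 3.5]{KSS20} and \cite[\S 5.1]{Oki26}.
Christ, Dyckerhoff and Walde \cite[\S 5.2]{CDW23} proved the sphericity and the twist formula for stable $\infty$-categories, in the framework of lax gluing.
We have not compared our argument with theirs step by step.
Its advantage is that it needs none of this framework, since its core uses only the axioms of a triangulated category.
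\end{rmk}

\section{Generalities}

This section fixes notation and collects standard facts.
All dg-categories are small and linear over a field $k$.

\subsection{Semiorthogonal decompositions and twist triangles}

Let $\sA,\sB$ be full triangulated subcategories of a triangulated category $\sT$.
We write $\sT=\langle\sB,\sA\rangle$ if $\Hom(\sA,\sB)=0$ and each $w\in\sT$ lies in a distinguished triangle $a\to w\to b\to a[1]$ with $a\in\sA$ and $b\in\sB$.

Let $f\colon\sT\to\sS$ be an exact functor.
A morphism $\varepsilon\colon fw\to x$ is \emph{couniversal} if
\[
\Hom(y,w)\to\Hom(fy,x),\qquad u\mapsto\varepsilon\circ f(u),
\]
is bijective for all $y\in\sT$.
Dually, $\partial\colon z\to fw$ is \emph{universal} if
\[
\Hom(w,y)\to\Hom(z,fy),\qquad u\mapsto f(u)\circ\partial,
\]
is bijective for all $y\in\sT$.
Both notions are preserved by shifts.
The functor $f$ has a right (resp.\ left) adjoint exactly when each object of $\sS$ is the target of a couniversal (resp.\ the source of a universal) morphism.
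These morphisms then form the counit (resp.\ the unit), see \cite[\S IV.1]{Mac71}.

\begin{dfn}
A \emph{twist triangle} for $f$ at $x\in\sS$ is a distinguished triangle
\begin{equation}\label{eq:twist-triangle}
fw\xrightarrow{\ \varepsilon\ }x\longrightarrow z\xrightarrow{\ \partial\ }f(w[1])
\end{equation}
with $\varepsilon$ couniversal.
It is determined by $x$ up to isomorphism, and we write $z=t_f(x)$.
We say that $f$ has \emph{property} (U) if it has a right adjoint and $\partial$ is universal in every twist triangle.
\end{dfn}

\subsection{(Bi)modules over dg-categories}\label{sub:modules}

Our references are \cite{Kel94,AL17}.
Modules are right modules unless stated otherwise, and $h^a$ is the module represented by $a$.
An $\cA$-$\cC$ bimodule $M$ is a dg-functor $a\mapsto{}_aM$ from $\cA$ to $\cC$-modules.
It is \emph{$\cC$-perfect} if every ${}_aM$ is compact in $\D(\cC)$, and \emph{$\cA$-perfect} if every left module $M_c$, $c\in\cC$, is compact in $\D(\cA^{\mathrm{opp}})$.
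Since $k$ is a field, replacing $M$ with a semi-free resolution makes every ${}_aM$ h-projective, and then $\Hom_{\cC}(M,-)$ computes $\RHom_{\cC}(M,-)$.

For an auxiliary dg-category $\cE$, the functor
\[
f_M=-\oL{\cA}M\colon\DD{\cE}{\cA}\to\DD{\cE}{\cC}
\]
has right adjoint $r_M=\RHom_{\cC}(M,-)$.
When $\cE$ is not mentioned we take $\cE=k$.
Consider the trace (that is, evaluation) and action maps
\[
\tr\colon\RHom_{\cC}(M,\cC)\oL{\cA}M\to\cC,\qquad
\act\colon\cA\to\RHom_{\cC}(M,M).
\]
Put $T_M=\cone(\tr)$ and $C_M=\cone(\act)[-1]$, and let $\sigma\colon\RHom_{\cC}(M,M)[-1]\to C_M$ be the canonical inclusion.
The \emph{twist} and \emph{cotwist} are $t_M=-\oL{\cC}T_M$ and $c_M=-\oL{\cA}C_M$.

If $M$ is $\cC$-perfect, then $\RHom_{\cC}(M,-)$ commutes with derived tensor products.
Hence the counit and unit of $f_M\dashv r_M$ are $-\oL{\cC}\tr$ and $-\oL{\cA}\act$, and for every $\cE$ we have natural distinguished triangles
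\begin{equation}\label{eq:triangles}
f_Mr_M\xrightarrow{\varepsilon}\id\to t_M\xrightarrow{\partial}f_Mr_M[1],
\qquad
c_M\xrightarrow{\kappa}\id\xrightarrow{\eta}r_Mf_M\xrightarrow{\pi}c_M[1].
\end{equation}
The first one gives a twist triangle for $f_M$ at each object.

\subsection{Gluing of dg-categories}\label{sub:gluing}

Let $\varphi$ be an $\cA$-$\cB$ bimodule.
The \emph{gluing} $\cR=\cB\sqcup_\varphi\cA$ is obtained from the disjoint union of $\cA$ and $\cB$ by setting $\Hom_{\cR}(b,a)={}_a\varphi_b$ and $\Hom_{\cR}(a,b)=0$ for $a\in\cA$, $b\in\cB$.

An $\cR$-$\cC$ bimodule is thus a column $(M\ \ N)^t$ of an $\cA$-$\cC$ and a $\cB$-$\cC$ bimodule, with a \emph{structure morphism} $\varphi\otimes_{\cB}N\to M$.
An $\cR$-$\cR$ bimodule is a $2\times2$ matrix, with rows (left action) and columns (right action) indexed by $\cA,\cB$ in this order.
Its structure morphisms are the actions of $\varphi$.
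The left action maps the second row to the first, and the right action maps the first column to the second.

Fix $\cE$.
The restriction functors from $\DD{\cE}{\cR}$ to $\DD{\cE}{\cA}$ and $\DD{\cE}{\cB}$ have left adjoints $I_{\cA}=-\oL{\cA}\cR$ and $I_{\cB}=-\oL{\cB}\cR$, and
\[
(I_{\cA}X)|_{\cA}=X,\qquad (I_{\cB}Y)|_{\cB}=Y,\qquad (I_{\cB}Y)|_{\cA}=0.
\]
So $I_{\cA}$ and $I_{\cB}$ are fully faithful, and their essential images $\sA$ and $\sB$ satisfy $\Hom(\sA,\sB)=0$.
For any $W$, the cone $Z$ of $I_{\cA}(W|_{\cA})\to W$ is acyclic on $\cA$, so that $I_{\cB}(Z|_{\cB})\to Z$ is an isomorphism.
This gives the familiar decomposition (cf.\ \cite[Proposition 4.6]{KL15})
\begin{equation}\label{eq:sod}
\DD{\cE}{\cR}=\langle\sB,\sA\rangle.
\end{equation}

\subsection{Spherical functors}

\begin{dfn}[\cite{AL17}]\label{dfn:spherical}
A bimodule $M\in\DD{\cA}{\cC}$ is \emph{spherical} if it is $\cA$- and $\cC$-perfect, so that $f_M$ also has a left adjoint $l_M$, and:
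\begin{enumerate}
\item $t_M$ is an autoequivalence;
\item $c_M$ is an autoequivalence;
\item the composite $l_Mt_M[-1]\to l_Mf_Mr_M\to r_M$ is an isomorphism;
\item the composite $r_M\to r_Mf_Ml_M\to c_Ml_M[1]$ is an isomorphism.
\end{enumerate}
\end{dfn}

We will use the following reformulation, in which neither the left adjoint nor the cotwist appears.

\begin{lem}\label{lem:criterion}
A $\cC$-perfect bimodule $M\in\DD{\cA}{\cC}$ is spherical if and only if $t_M$ is an autoequivalence and $f_M$ has property \textup{(U)}.
\end{lem}

\begin{proof}
When $l_M$ exists, the morphism in (3) is adjoint to $\partial[-1]$, so (3) is equivalent to (U) by the Yoneda lemma.
This proves ``only if''.

Conversely, assume (1) and (U).
Each object of $\D(\cC)$ is isomorphic to some $t_Mx$, and hence is the source of a universal morphism.
So $l_M$ exists and (3) holds.

The existence of $l_M$ implies that $M$ is $\cA$-perfect.
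This is standard \cite[Theorem 4.1]{AL20}, and the reason is as follows.
For $c\in\cC$ the module $K=l_M(h^c)$ is compact, because $f_M$ preserves direct sums.
The unit at $h^c$ is a class in $H^0(K\oL{\cA}M_c)$, that is, a morphism from the compact left module $\RHom_{\cA}(K,\cA)$ to $M_c$.
On cohomology it induces the adjunction bijections $\Hom(K,h^a[n])\to H^n({}_aM_c)$, so it is an isomorphism.

Finally, for a bimodule which is perfect on both sides, (1) and (3) imply (2) and (4), by \cite[Theorem 5.1]{AL17} or by Appendix \ref{appendix}.
\end{proof}

\section{Gluing spherical functors}\label{sec:gluing}

Here is the full statement.

\begin{thm}[Barbacovi \cite{Bar20}]\label{thm:main}
Let $M\in\DD{\cA}{\cC}$ and $N\in\DD{\cB}{\cC}$ be spherical.
Put $\varphi=\RHom_{\cC}(N,M)$ and $\cR=\cB\sqcup_\varphi\cA$, and let $P=(M\ \ N)^t\in\DD{\cR}{\cC}$ have as structure morphism the evaluation $\tr\colon\varphi\oL{\cB}N\to M$.
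Then $P$ is spherical, $t_P\simeq t_N\circ t_M$, and in $\DD{\cR}{\cR}$
\begin{equation}\label{eq:cotwist}
C_P\simeq\begin{pmatrix}C_M&0\\ \RHom_{\cC}(M,N)[-1]&C_N\end{pmatrix},
\end{equation}
where the structure morphisms
\begin{align*}
\RHom_{\cC}(M,N)[-1]\oL{\cA}\RHom_{\cC}(N,M)&\longrightarrow C_N,\\
\RHom_{\cC}(N,M)\oL{\cB}\RHom_{\cC}(M,N)[-1]&\longrightarrow C_M
\end{align*}
are composition followed by $\sigma$, and the other two vanish.
\end{thm}

We choose $M$ and $N$ with all ${}_aM$ and ${}_bN$ h-projective, and take $\varphi=\Hom_{\cC}(N,M)$.
Then $P$ is the dg-functor from $\cR$ to $\cC$-modules which is $M$ on $\cA$, $N$ on $\cB$, and the identity on $\varphi$.
Its values are h-projective and compact.
So $P$ is $\cC$-perfect, and its action map is the following strict morphism of $\cR$-$\cR$ bimodules:
\begin{equation}\label{eq:action}
\begin{pmatrix}\cA&\varphi\\0&\cB\end{pmatrix}
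\xrightarrow{\left(\begin{smallmatrix}\act&\id\\0&\act\end{smallmatrix}\right)}
\begin{pmatrix}\Hom_{\cC}(M,M)&\Hom_{\cC}(N,M)\\ \Hom_{\cC}(M,N)&\Hom_{\cC}(N,N)\end{pmatrix}
=\Hom_{\cC}(P,P).
\end{equation}

\begin{rmk}
Nothing is lost by this choice.
Given another model $(\varphi',P')$, resolve $P'$ and call its components $M$ and $N$.
The structure morphism is adjoint to a quasi-isomorphism $\varphi'\to\Hom_{\cC}(N,M)$.
This defines a quasi-equivalence of the two gluings along which $P$ restricts to $P'$, and the theorem is invariant under such a restriction.
\end{rmk}

We first treat the twist together with sphericity (Proposition \ref{prop:spherical}), and then the cotwist (Proposition \ref{prop:cotwist}).

\subsection{The twist and sphericity}

The core of the proof is a statement about triangulated categories.

\begin{prop}\label{prop:octahedron}
Let $\sT=\langle\sB,\sA\rangle$, and let $f\colon\sT\to\sS$ be an exact functor with a right adjoint.
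Denote its restrictions by $f_{\sA}$ and $f_{\sB}$.
Assume that
\begin{equation}\label{eq:star}
f\colon\Hom(b,a)\to\Hom(fb,fa)\ \text{ is bijective for all } a\in\sA,\ b\in\sB.
\tag{$*$}
\end{equation}
\begin{enumerate}
\item[(i)] Both restrictions have right adjoints, and $t_f(x)\simeq t_{f_{\sB}}(t_{f_{\sA}}(x))$ for each $x\in\sS$.
\item[(ii)] If both restrictions have property \textup{(U)}, then so does $f$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a twist triangle \eqref{eq:twist-triangle} for $f$ at $x$, and decompose $w$ as
\begin{equation}\label{eq:decomposition}
a\xrightarrow{\ \alpha\ }w\xrightarrow{\ \beta\ }b\xrightarrow{\ \gamma\ }a[1],
\qquad a\in\sA,\ b\in\sB.
\end{equation}
Put $\varepsilon_{\sA}=\varepsilon\circ f\alpha$, and let $x'$ be its cone.
The octahedral axiom for this composite gives two morphisms of distinguished triangles:
\begin{equation}\label{eq:first}
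\begin{tikzcd}[column sep=large]
fa \ar[r,"f\alpha"] \ar[d,equal] & fw \ar[r,"f\beta"] \ar[d,"\varepsilon"] & fb \ar[r,"f\gamma"] \ar[d,"\varepsilon_{\sB}"] & {fa[1]} \ar[d,equal]\\
fa \ar[r,"\varepsilon_{\sA}"] & x \ar[r] & x' \ar[r,"\partial_{\sA}"] & {fa[1],}
\end{tikzcd}
\end{equation}
\begin{equation}\label{eq:second}
\begin{tikzcd}[column sep=large]
fb \ar[r,"\varepsilon_{\sB}"] \ar[d,equal] & x' \ar[r] \ar[d,"\partial_{\sA}"] & z \ar[r,"\partial_{\sB}"] \ar[d,"\partial"] & {fb[1]} \ar[d,equal]\\
fb \ar[r,"f\gamma"] & {fa[1]} \ar[r,"{f\alpha[1]}"] & {fw[1]} \ar[r,"{f\beta[1]}"] & {fb[1].}
\end{tikzcd}
\end{equation}

(i) For $y\in\sA$ we have $\Hom(y,a)\simeq\Hom(y,w)\simeq\Hom(fy,x)$, so $\varepsilon_{\sA}$ is couniversal for $f_{\sA}$.

For $y\in\sB$, applying $f$ and then \eqref{eq:first} gives a map of long exact sequences with components
\[
\Hom(y,a)\to\Hom(fy,fa),\quad
\Hom(y,w)\to\Hom(fy,x),\quad
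\Hom(y,b)\to\Hom(fy,x')
\]
and their shifts.
The first is bijective by \eqref{eq:star}, and the second because $\varepsilon$ is couniversal.
By the five lemma so is the third, which means that $\varepsilon_{\sB}$ is couniversal for $f_{\sB}$.

Thus the bottom row of \eqref{eq:first} is a twist triangle for $f_{\sA}$ at $x$, and the top row of \eqref{eq:second} is a twist triangle for $f_{\sB}$ at $x'$.
This proves the formula, as well as the existence of a right adjoint of $f_{\sA}$.
For $f_{\sB}$ it proves existence at the objects $x'=t_{f_{\sA}}(x)$, and this is the sense in which (i) is to be read: the right adjoint of $f_{\sB}$ is asserted to exist at these objects only.
In (ii), and in our application, it exists everywhere by hypothesis.

(ii) We must show that
\[
\theta_y\colon\Hom(w[1],y)\to\Hom(z,fy),\qquad u\mapsto f(u)\circ\partial,
\]
is bijective for all $y\in\sT$.
Since $\theta$ is a morphism of homological functors of $y$, it is enough to treat $y\in\sB$ and $y\in\sA$.
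By (i) and the hypothesis, $\partial_{\sA}$ and $\partial_{\sB}$ are universal for $f_{\sA}$ and $f_{\sB}$.

For $y\in\sB$, the morphism $\beta[1]$ identifies $\Hom(b[1],y)$ with $\Hom(w[1],y)$.
By the last square of \eqref{eq:second}, $\theta_y$ becomes $v\mapsto f(v)\circ\partial_{\sB}$, which is bijective.

For $y\in\sA$, applying $f$ and then \eqref{eq:second} gives a map of long exact sequences with components
\[
\Hom(b,y)\to\Hom(fb,fy),\qquad
\Hom(a[1],y)\to\Hom(x',fy),\qquad
\theta_y
\]
and their shifts.
The first is bijective by \eqref{eq:star}, and the second because $\partial_{\sA}$ is universal.
By the five lemma so is $\theta_y$.
\end{proof}

\begin{prop}\label{prop:spherical}
We have $T_P\simeq T_M\oL{\cC}T_N$ in $\DD{\cC}{\cC}$, hence $t_P\simeq t_N\circ t_M$.
Moreover, $P$ is spherical.
\end{prop}

\begin{proof}
Consider $f_P\colon\DD{\cE}{\cR}\to\DD{\cE}{\cC}$ and the decomposition \eqref{eq:sod}.
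The two restrictions are $f_PI_{\cA}\simeq f_M$ and $f_PI_{\cB}\simeq f_N$, and all three functors have right adjoints.

Let us check \eqref{eq:star} for $a=I_{\cA}X$ and $b=I_{\cB}Y$.
By adjunction, the map in question is $\Hom(Y,-)$ applied to $\eta_a|_{\cB}$, where $\eta_a\colon a\to r_Pf_Pa$ is the unit.
By \S\ref{sub:modules}, $\eta_a|_{\cB}$ is $X\oL{\cA}-$ applied to the top right entry of \eqref{eq:action}.
That entry is the identity, so \eqref{eq:star} holds.

Now apply Proposition \ref{prop:octahedron}(i) with $\cE=\cC$ and $x$ the diagonal bimodule.
We get $T_P\simeq t_N(T_M)=T_M\oL{\cC}T_N$.
This is an isomorphism of bimodules, so it induces an isomorphism of functors $t_P\simeq t_N\circ t_M$.
In particular $t_P$ is an autoequivalence.

Finally take $\cE=k$.
The functors $f_M$ and $f_N$ have property (U) by Lemma \ref{lem:criterion}, so $f_P$ has it by Proposition \ref{prop:octahedron}(ii).
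By Lemma \ref{lem:criterion} again, $P$ is spherical.
\end{proof}

\subsection{The cotwist}

\begin{prop}\label{prop:cotwist}
The bimodule $C_P$ is given by \eqref{eq:cotwist}, with the structure morphisms stated in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Cones of strict morphisms are formed entry by entry, so \eqref{eq:action} gives
\[
C_P=\begin{pmatrix}C_M&\cone(\id_\varphi)[-1]\\ \Hom_{\cC}(M,N)[-1]&C_N\end{pmatrix}.
\]
The top right entry is acyclic, and it is a sub-bimodule because no structure morphism leaves it.
The quotient by it is therefore quasi-isomorphic to $C_P$, and it is the matrix \eqref{eq:cotwist}.

The two surviving structure morphisms start at the bottom left entry.
This entry lies in the sub-bimodule $\Hom_{\cC}(P,P)[-1]\subset C_P$.
There $\varphi$ acts by composition, and the diagonal entries are included in $C_M$ and $C_N$ by $\sigma$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

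\section{Examples}

We illustrate Proposition \ref{prop:octahedron} with spherical objects, so that $\cA=\cB=k$.

\begin{ex}
Let $M=E_1$ and $N=E_2$.
Then $\cR$ has two objects $1,2$, and $f_P(h^i)=E_i$.
The triangle \eqref{eq:decomposition} on which the octahedron is built reads
\[
\RHom_{\cC}(E_1,x)\otimes_k h^1\longrightarrow r_Px\longrightarrow\RHom_{\cC}(E_2,t_{E_1}x)\otimes_k h^2.
\]
\end{ex}

\begin{ex}
Hypothesis \eqref{eq:star} cannot be dropped.
Take $E_1=E_2=E$ and glue along $\varphi=0$ instead.
The counit becomes $(\varepsilon,\varepsilon)\colon(f_Er_Ex)^{\oplus2}\to x$, whose cone is $t_Ex\oplus f_Er_Ex[1]$.
The twist therefore sends the indecomposable object $E$ to a decomposable one, and is not an equivalence.
\end{ex}

\appendix
\section{The remaining two conditions}\label{appendix}

For completeness we prove the case of \cite[Theorem 5.1]{AL17} used in Lemma \ref{lem:criterion}.
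It has nothing to do with gluing.
The argument adapts the spanning class method of Addington \cite{Add16}, and the isomorphisms $\lambda$ and $\mu$ below are well known, see \cite{Mea21}.

\begin{prop}
For a bimodule $M$ which is perfect on both sides, conditions \textup{(1)} and \textup{(3)} of Definition \ref{dfn:spherical} imply \textup{(2)} and \textup{(4)}.
\end{prop}

\begin{proof}
We drop the subscript $M$ in \eqref{eq:triangles}, and put $s=t[-1]$, $q=c[1]$ and $\delta=\partial[-1]$.
By assumption $s$ is an equivalence, and
\[
\Theta\colon\Hom(rx,y)\to\Hom(sx,fy),\qquad u\mapsto f(u)\circ\delta_x,
\]
is bijective for all $x$ and $y$.
Whenever $p\circ i=\id$ in a triangulated category, the induced map from the fibre of $p$ to the cone of $i$ is invertible.
The identities $r\varepsilon\circ\eta r=\id$ and $\varepsilon f\circ f\eta=\id$ thus give isomorphisms
\[
\lambda_x=\pi_{rx}\circ r(\delta_x)\colon rsx\to qrx,\qquad
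\mu_y=f(\pi_y)\circ\delta_{fy}\colon sfy\to fqy.
\]
Since $\delta_x$ is universal, it is the unit of $l\dashv f$ at $sx$.
So the morphism in (4) at $sx$ is $\lambda_x$, and (4) follows.

For (2), let $\Omega$ consist of the essential image of $r$ and the kernel of $f$.
Its right orthogonal is zero.
Indeed, if $\Hom(\Omega,y)=0$ then $fy=0$ by $\Theta$, so $y\in\Omega$ and $y=0$.
Moreover $\Omega$ lies in the essential image of $c$, by $\lambda$ and because $\kappa_z$ is invertible when $fz=0$.

We claim that $c$ is bijective on $\Hom(z,y)$ for $z\in\Omega$ and all $y$.
If $fz=0$, then $\kappa_y\circ-\colon\Hom(cz,cy)\to\Hom(cz,y)$ is bijective, since $cz\simeq z$ has no nonzero maps to shifts of $rfy$.
The claim then follows from $\kappa_y\circ c(u)=u\circ\kappa_z$.
If $z=rx$, naturality of $\pi$ and $\delta$ gives
\[
\Theta\bigl(q(u)\circ\lambda_x\bigr)=f(\pi_y)\circ fr(\Theta u)\circ\delta_{sx}=\mu_y\circ s(\Theta u).
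\]
The right-hand side depends bijectively on $u$, hence so does $q(u)$.

Let $c^R=\RHom_{\cA}(C_M,-)$ be the right adjoint of $c$.
By the claim, the cone of $y\to c^Rcy$ is right orthogonal to $\Omega$, so $c$ is fully faithful.
The cone of $cc^Ry\to y$ is then right orthogonal to the image of $c$, hence to $\Omega$.
So it vanishes too, and $c$ is an equivalence.
\end{proof}

\end{document}
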